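\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Automorphism Groups of the Garcia--G\"uneri--Stichtenoth Curves:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each odd $n \geq 3$, Garcia, G\"uneri, and Stichtenoth constructed a curve $\Cn$ which is maximal over $\F_{q^{2n}}$.
When $n>3$, its automorphism group is known to fix the point at infinity and to have order $q^3(q^n+1)(q-1)$.
We give a short proof of this theorem which treats all prime powers $q$ at once.
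One translation of $\Cn$ agrees with the identity to such high order at infinity that
a count of zeros and poles prevents any automorphism from moving that point.
The group is then read off from the defining equations.\\
keywords: maximal curve, automorphism, ramification, pole order.\\
MSC: 11G20, 14H37.
\end{abstract}

\section{Introduction}

In this paper, we use a single automorphism of a curve to find a point fixed by all of its automorphisms.
Suppose that $\tau$ has exactly one fixed point $P$, and that some function has a pole of order $e$ at $P$ and no other pole.
The observation is that if $\tau$ agrees with the identity to order greater than $2e$ at $P$,
then the full automorphism group fixes $P$.

The application is to a family of maximal curves, that is, curves whose number of rational points attains the Hasse--Weil upper bound.
Let $k$ be an algebraically closed field of characteristic $p$, let $q$ be a power of $p$, let $n \geq 3$ be odd, and write $m=(q^n+1)/(q+1)$.
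Let $\Cn$ be the smooth projective curve over $k$ with affine equations
\begin{equation} \label{Ecurve}
x^q+x=y^{q+1}, \qquad y^{q^2}-y=z^m.
\end{equation}
The first equation alone defines the Hermitian curve $\mathcal{H}_q$.
The maximality of $\Cn$ over $\F_{q^{2n}}$ is due to Giulietti and Korchm\'aros \cite{GK} for $n=3$,
and to Garcia, G\"uneri, and Stichtenoth \cite{GGS} in general.
The group $\Aut(\mathcal{C}_3)$ has no fixed point \cite{GK}.
For larger $n$, we give a new proof of the following theorem of Guralnick, Malmskog, and Pries \cite[Thm.\ 1.1]{GMP},
which was found independently by G\"uneri, \"Ozdemir, and Stichtenoth \cite{GOS}.

\begin{theorem} \label{Tmain}
Let $n>3$ be odd. Then every automorphism of $\Cn$ fixes the point at infinity, and $\Aut(\Cn)=Q \rtimes \Sigma$,
with $Q$ non-abelian of order $q^3$ and $\Sigma$ cyclic of order $(q^n+1)(q-1)$.
\end{theorem}

The proof in \cite{GMP} depends on the classification of finite simple groups, and on Glauberman's $Z^*$ theorem when $q=2$.
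The proof in \cite{GOS} works with Riemann--Roch spaces and the Weierstrass semigroup at infinity.
Montanucci, Tizziotti, and Zini \cite{MTZ} gave a third proof, which also covers certain quotients of $\Cn$.
It draws on maximality, the Hurwitz genus formula, higher ramification groups, and the structure of $\Aut(\mathcal{H}_q)$.
The proof below needs neither the genus of $\Cn$ nor its maximality, nor the automorphism group of any other curve.
It also avoids differentials and the Riemann--Roch theorem.
The one theorem about curves that it uses is that a non-constant function $f$ has exactly $\deg f$ zeros and $\deg f$ poles,
counted with multiplicity \cite[Thm.\ 1.4.11]{Sti}.

The proof is arranged as follows.
Section \ref{Sgeom} records the pole orders of $x,y,z$ and defines the group $\Gamma=Q \rtimes \Sigma$.
This material is known \cite{GMP, GOS}, and proofs are included to keep the paper self-contained.
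Proposition \ref{Pinertia} identifies $\Gamma$ with the inertia group at infinity by comparing the degrees of two polynomials.
We claim no novelty for this method: it appears in \cite[Thm.\ 12.7]{HKT} and \cite[Prop.\ 2.10]{GMP} for plane curves,
and the use of functions with bounded pole order on $\Cn$ itself is the approach of \cite{GOS}.

The simplification lies in the remaining step, which is to show that no automorphism moves the point at infinity.
This is the step for which \cite{GMP} needs the classification.
Here it follows from the observation above, Proposition \ref{Pfix}, applied to a translation $x \mapsto x+a$.
That proposition adapts the classical device of bounding the number of fixed points of $\tau$ by the degree of $\tau(f)-f$,
see \cite[Section V.1]{FK}, to one fixed point of high multiplicity.
The uniformizer that we use, and the value of this multiplicity, can be found in \cite[Lemmas 3.13 and 3.5]{GMP};
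we recompute both.

\section{Functions and automorphisms of $\Cn$} \label{Sgeom}

\subsection{Geometry of $\Cn$}

Let $R$ be the quotient of $k[x,y,z]$ by the relations \eqref{Ecurve}, and let $U=\operatorname{Spec} R$.
The Jacobian determinant of the relations with respect to $x,y$ is $-1$.
So $U$ is smooth, and $\Cn$ is its smooth completion.
Adjoining first $y$ and then $x$ to $k[z]$ shows that $R$ is a free $k[z]$-module with basis
\begin{equation} \label{Ebasis}
x^iy^j, \qquad 0 \leq i<q, \quad 0 \leq j<q^2.
\end{equation}
Thus $z:\Cn \to \mathbb{P}^1$ is a finite map of degree $q^3$, and $\Cn - U$ is the set of poles of $z$.

\begin{lemma} \label{Lpoles}
The set $\Cn-U$ consists of one point $P_\infty$; in particular, $\Cn$ is connected.
The valuation $v_\infty$ at $P_\infty$ satisfies
\[v_\infty(x)=-(q^n+1), \qquad v_\infty(y)=-qm, \qquad v_\infty(z)=-q^3.\]
\end{lemma}

\begin{proof}
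Let $v$ be the valuation at any pole of $z$.
By \eqref{Ecurve}, $v(y)$ and $v(x)$ are negative, with $q^2v(y)=mv(z)$ and $qv(x)=(q+1)v(y)$.
Hence $q^3v(x)=(q^n+1)v(z)$, and so $q^3$ divides $v(z)$.
Since $z$ has degree $q^3$, it has no other pole and $v(z)=-q^3$.
The other two values follow.
\end{proof}

\begin{lemma} \label{Lsmall}
Suppose $n>3$, and let $f$ be a function whose only pole is $P_\infty$.
\begin{description}
\item{(i)} If $v_\infty(f)=-qm$, then $f=\lambda y+B(z)$ with $\lambda \in k^*$ and $B \in k[z]$.
\item{(ii)} If $v_\infty(f)=-q^3$, then $f=\zeta z+d$ with $\zeta \in k^*$ and $d \in k$.
\end{description}
\end{lemma}

\begin{proof}
Since $f \in R$, it is a linear combination of monomials $x^iy^jz^\ell$ with $i,j$ as in \eqref{Ebasis} and $\ell \geq 0$.
The pole order of such a monomial is
\[i(q^n+1)+jqm+\ell q^3.\]
This number determines $i$ by reduction modulo $q$, then $j$ by reduction modulo $q^3$ (as $p \nmid m$), and then $\ell$.
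So the monomials have distinct pole orders, and the pole order of $f$ is the largest one among its terms.
The only monomials with pole order at most $qm$ are $y$ and powers of $z$, which gives (i).
For $n>3$, we have $q^2(q+1)<q^n+1$, that is, $q^3<qm$. This gives (ii).
\end{proof}

\subsection{The subgroups $Q$ and $\Sigma$} \label{Sgamma}

We identify $\Aut(\Cn)$ with the group of $k$-automorphisms of the function field, by $\alpha(f)=f \circ \alpha^{-1}$.
For $\lambda \in \F_{q^2}^*$ and $b \in \F_{q^2}$, put
\[x'=\lambda^{q+1}x+\lambda b^qy+a, \qquad y'=\lambda y+b.\]
Expanding gives the following identities of polynomials in $x,y,z,a$:
\begin{align}
(x')^q+x'-(y')^{q+1} &= \lambda^{q+1}(x^q+x-y^{q+1})+(a^q+a-b^{q+1}), \label{Eid1}\\
(y')^{q^2}-y'-\lambda z^m &= \lambda(y^{q^2}-y-z^m). \label{Eid2}
\end{align}
Suppose that $a \in k$ satisfies $a^q+a=b^{q+1}$ and that $\zeta \in k$ satisfies $\zeta^m \in \F_{q^2}^*$.
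By \eqref{Eid1} and \eqref{Eid2}, the invertible substitutions
\begin{align*}
\tau_{a,b}&: (x,y,z) \mapsto (x+b^qy+a,\ y+b,\ z),\\
\sigma_\zeta&: (x,y,z) \mapsto (\zeta^{m(q+1)}x,\ \zeta^my,\ \zeta z)
\end{align*}
define automorphisms of $R$, and hence automorphisms of $\Cn$ fixing $P_\infty$.
Let $Q$ be the set of all $\tau_{a,b}$ and let $\Sigma$ be the set of all $\sigma_\zeta$.

\begin{lemma} \label{Lgamma}
The set $Q$ is a non-abelian group of order $q^3$, and $\Sigma$ is a cyclic group of order $(q^n+1)(q-1)$.
Together they generate a semi-direct product $\Gamma=Q \rtimes \Sigma$.
\end{lemma}

\begin{proof}
There are $q^2$ choices for $b$, and $q$ choices of $a$ for each.
The allowed values of $\zeta$ are the roots of unity of order dividing $m(q^2-1)=(q^n+1)(q-1)$, a number prime to $p$.
Writing $\lambda=\zeta^m$, composition gives
\[\tau_{a,b}\tau_{c,d}=\tau_{a+c+bd^q,\,b+d}, \qquad \sigma_\zeta\sigma_\xi=\sigma_{\zeta\xi}, \qquad
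\sigma_\zeta^{-1}\tau_{a,b}\sigma_\zeta=\tau_{\lambda^{q+1}a,\,\lambda b}.\]
So $Q$ and $\Sigma$ are groups of the stated coprime orders, and $\Sigma$ is cyclic and normalizes $Q$.
Finally, $\tau_{a,1}$ and $\tau_{c,d}$ do not commute if $d \notin \F_q$.
\end{proof}

\section{The full automorphism group of $\Cn$}

We first find the automorphisms which fix $P_\infty$, and then show that there are no others.

\subsection{The inertia group at infinity}

\begin{proposition} \label{Pinertia}
If $n>3$, then every automorphism $\alpha$ of $\Cn$ which fixes $P_\infty$ lies in $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lsmall}, $\alpha(y)=\lambda y+B(z)$ and $\alpha(z)=\zeta z+d$ with $\lambda\zeta \neq 0$.
Apply $\alpha$ to the second equation of \eqref{Ecurve} and substitute $y^{q^2}=y+z^m$. The result is
\[(\lambda^{q^2}-\lambda)y+\lambda^{q^2}z^m+B^{q^2}-B=(\zeta z+d)^m.\]
Since $1$ and $y$ are linearly independent over $k[z]$, it follows that $\lambda \in \F_{q^2}^*$ and
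\begin{equation} \label{Edegree}
B^{q^2}-B=(\zeta z+d)^m-\lambda z^m.
\end{equation}
The left side of \eqref{Edegree} is zero or has degree divisible by $q^2$.
The right side has degree $m$ if $\zeta^m \neq \lambda$.
It has degree $m-1$ if $\zeta^m=\lambda$ and $d \neq 0$, because $p \nmid m$.
But $m=1-q+q^2-\cdots+q^{n-1} \equiv 1-q \bmod q^2$, so $q^2$ divides neither $m$ nor $m-1$.
Therefore $\zeta^m=\lambda$ and $d=0$.
Then $B^{q^2}=B$, so $B$ is a constant $b \in \F_{q^2}$.

Now define the function $a=\alpha(x)-\lambda^{q+1}x-\lambda b^qy$.
Both $(x,y)$ and $(\alpha(x),\alpha(y))$ satisfy the first equation of \eqref{Ecurve}, so \eqref{Eid1} gives $a^q+a=b^{q+1}$.
Hence $a$ is a constant, and $\alpha=\sigma_\zeta\tau_{a,b} \in \Gamma$.
\end{proof}

\subsection{A fixed point criterion for automorphism groups of curves}

\begin{proposition} \label{Pfix}
Let $\mathcal{X}$ be a smooth connected projective curve over $k$, and let $P$ be a point of $\mathcal{X}$
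with valuation $v$ and uniformizer $t$. Suppose that, for some $e \geq 1$:
\begin{description}
\item{(i)} there is a function $u$ with pole divisor $eP$;
\item{(ii)} there is an automorphism $\tau$ which fixes $P$ and no other point, and which satisfies $v(\tau(t)-t)>2e$.
\end{description}
Then every automorphism of $\mathcal{X}$ fixes $P$.
\end{proposition}

\begin{proof}
Suppose that an automorphism $\alpha$ takes $P$ to $P' \neq P$, and let $f=\alpha(u)$.
The pole divisors of $f$ and $\tau(f)$ are $eP'$ and $e\tau(P')$, and $\tau(P') \neq P'$.
So $\tau(f)-f$ is a non-constant function with exactly $2e$ poles.

On the other hand, $f$ is regular at $P$, so $f=F(t)+r$ with $F$ a polynomial and $v(r)>2e$. Then
\[\tau(f)-f=\bigl(F(\tau(t))-F(t)\bigr)+\tau(r)-r.\]
The first term is divisible by $\tau(t)-t$ in the local ring at $P$, and $v(\tau(r))=v(r)$.
So $\tau(f)-f$ has a zero of order greater than $2e$ at $P$.
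It thus has more zeros than poles, which is impossible.
\end{proof}

\subsection{The automorphism group when $n>3$}

\begin{proof}[Proof of Theorem \ref{Tmain}]
We apply Proposition \ref{Pfix} with $P=P_\infty$, $u=z$, and $e=q^3$.
By Lemma \ref{Lpoles}, condition (i) holds and $t=z^{q^{n-3}}/x$ is a uniformizer at $P_\infty$.

Choose $a \neq 0$ with $a^q+a=0$, and let $\tau=\tau_{a,0}$ be the translation $(x,y,z) \mapsto (x+a,y,z)$.
It fixes $P_\infty$ and moves every point of $U$.
Also $\tau(t)-t=-at/(x+a)$. Since $n>3$,
\[v_\infty(\tau(t)-t)=q^n+2>2q^3.\]
This is condition (ii), so every automorphism of $\Cn$ fixes $P_\infty$.
By Proposition \ref{Pinertia}, $\Aut(\Cn)=\Gamma$, and Lemma \ref{Lgamma} gives the structure of this group.
\end{proof}

\begin{remark}
The inequality $q^n+2>2q^3$ fails when $n=3$, as it must, since $\Aut(\mathcal{C}_3)$ does not fix $P_\infty$.
\end{remark}

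\begin{thebibliography}{9}

\bibitem{FK}
H.~M. Farkas and I.~Kra, \emph{Riemann Surfaces}, 2nd ed., Graduate Texts in Mathematics 71, Springer, 1992.

\bibitem{GGS}
A.~Garcia, C.~G\"uneri, and H.~Stichtenoth, A generalization of the Giulietti--Korchm\'aros maximal curve,
\emph{Adv. Geom.} 10 (2010), 427--434.

\bibitem{GK}
M.~Giulietti and G.~Korchm\'aros, A new family of maximal curves over a finite field,
\emph{Math. Ann.} 343 (2009), 229--245.

\bibitem{GOS}
C.~G\"uneri, M.~\"Ozdemir, and H.~Stichtenoth, The automorphism group of the generalized Giulietti--Korchm\'aros function field,
\emph{Adv. Geom.} 13 (2013), 369--380.

\bibitem{GMP}
R.~Guralnick, B.~Malmskog, and R.~Pries, The automorphism groups of a family of maximal curves,
\emph{J. Algebra} 361 (2012), 92--106; arXiv:1105.3952.

\bibitem{HKT}
J.~W.~P. Hirschfeld, G.~Korchm\'aros, and F.~Torres, \emph{Algebraic Curves over a Finite Field},
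Princeton University Press, 2008.

\bibitem{MTZ}
M.~Montanucci, G.~Tizziotti, and G.~Zini, On the automorphism group of a family of maximal curves not covered by the Hermitian curve,
\emph{Finite Fields Appl.} 99 (2024), 102498; arXiv:2301.07423.

\bibitem{Sti}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\end{thebibliography}

\end{document}
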